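\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\Ker{\mathop{\rm Ker}\nolimits}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calR}{\mathcal{R}}

\begin{document}

\title{Pure Braids and the Center of Wu's Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wu's theorem that $\pi_n(S^3)$, $n\geq4$, is the fixed set of the pure braid group on the combinatorially defined group $G(n)$, and that the whole braid group fixes exactly its elements of order at most two. The fixed sets are determined by two identities between words.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to simplify the proof of a theorem of J.~Wu on braids and the homotopy groups of the $3$-sphere. We begin with the group on which the braids act.

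Let $F$ be the free group on $x_1,\dots,x_n$. Let $\calR\subseteq F$ consist of the words that reduce to $1$ whenever a single letter $x_j$ is set equal to $1$. In other words, $\calR$ is the intersection of the normal closures of $x_1,\dots,x_n$ in $F$. Wu's group is
$$
G(n)=\langle\, x_1,\dots,x_n \mid x_1x_2\cdots x_n,\ \calR\,\rangle .
$$
Its interest comes from the following result.

\begin{thm}[\cite{Wu1}]\label{thm:center}
If $n\geq3$, the center $Z(G(n))$ is isomorphic to $\pi_n(S^3)$.
\end{thm}

The generators $\sigma_1,\dots,\sigma_{n-1}$ of the braid group $B_n$ act on $F$ by Artin's formulas
$$
\sigma_i(x_i)=x_{i+1},\qquad \sigma_i(x_{i+1})=x_{i+1}^{-1}x_ix_{i+1},\qquad \sigma_i(x_k)=x_k\quad(k\neq i,i+1).
$$
Each $\sigma_i$ fixes $x_1\cdots x_n$ and permutes the normal closures of the letters, so the action passes to $G(n)$. Write $K_n$ for the pure braid group, the kernel of the map from $B_n$ to the symmetric group. F.~Cohen conjectured that the fixed set of $B_n$ is the center of $G(n)$. Wu settled the question as follows.

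\begin{thm}[{\cite[Theorem 1.2]{Wu2}}]\label{thm:main}
Let $n\geq4$.
\begin{enumerate}
\item[1)] The fixed set of $K_n$ on $G(n)$ equals $Z(G(n))$, and it is isomorphic to $\pi_n(S^3)$.
\item[2)] The fixed set of $B_n$ on $G(n)$ equals $\{g\in Z(G(n))\mid g^2=1\}$.
\end{enumerate}
\end{thm}

The only earlier proof known to us is that of \cite{Wu2}. It transfers the action to Milnor's simplicial group $F(S^1)$ and tabulates how the braid generators interact with all faces and degeneracies. It then finds the words fixed by powers of the generators, by an induction on normal forms in free products, and applies this to the faces of a fixed point. The center enters at the end, through Theorem~\ref{thm:center}. Related later work treats quotients of the braid groups themselves \cite{LW} and automorphisms of the pure braid groups \cite{AIM}.

Our starting point is that \emph{every inner automorphism of $G(n)$ is induced by a pure braid}, so a fixed point of $K_n$ is automatically central. Let $C$ be the intersection of the normal closures of $x_1,\dots,x_n$ in $G(n)$. The proof is the circle of inclusions
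\begin{equation}\label{eq:circle}
G(n)^{K_n}\ \subseteq\ Z(G(n))\ \subseteq\ C\ \subseteq\ G(n)^{K_n},
\end{equation}
where a superscript denotes the fixed set. The tables, the induction and the analysis of faces are no longer needed. Neither is Theorem~\ref{thm:center}, which for $n\geq4$ comes out of the argument.

The ingredients have earlier sources. The first inclusion rests on the classical fact that pushing a base point around a surface induces inner automorphisms; see \cite[Chapter 4]{FM}, and \cite{Darne} for the punctured sphere. The second is the argument about centers from \cite{Wu1}. The third rests on the fact that $\sigma_i$ inverts $C$. This is due to Wu \cite[Lemma 2.8]{Wu2}, and our proof of it replaces his simplicial homotopy by an identity between words. The new step is to use the first inclusion to close the circle. All three inclusions are proved below.

Section~\ref{sec:action} determines both fixed sets by elementary group theory. Section~\ref{sec:homotopy} identifies $C$ with $\pi_n(S^3)$, using only the classical theorems of Milnor and Moore and the Hopf fibration.

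\section{Braid Group Actions on $G(n)$}\label{sec:action}

Fix $n\geq4$ and write $G=G(n)$. Automorphisms are composed from right to left. Let $N_j$ be the normal closure of $x_j$ in $G$, so that $C=N_1\cap\cdots\cap N_n$. Setting $x_j=1$ makes the relations $\calR$ trivial. Hence
\begin{equation}\label{eq:quotient}
G/N_j=\langle\, x_k\ (k\neq j)\mid x_1\cdots x_{j-1}x_{j+1}\cdots x_n\,\rangle .
\end{equation}
In particular, for any $l\neq j$, the group $G/N_j$ is free on the $n-2$ letters $x_k$ with $k\neq j,l$.

\subsection{Two Identities}

\begin{lem}\label{lem:inner}
For each $j$, the automorphism $g\mapsto x_j^{-1}gx_j$ of $G$ is induced by a pure braid.
\end{lem}

\begin{proof}
For $k<n$, Artin's formulas give
$$
\sigma_1\sigma_2\cdots\sigma_{n-1}(x_k)=x_{k+1},\qquad
\sigma_{n-1}\cdots\sigma_2\sigma_1(x_{k+1})=x_n^{-1}x_kx_n .
$$
So the pure braid $\tau=\sigma_{n-1}\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_{n-1}$ conjugates each of $x_1,\dots,x_{n-1}$ by $x_n$. These letters generate $G$, so $\tau(g)=x_n^{-1}gx_n$ for all $g\in G$. For $j<n$, the braid $\beta=\sigma_{n-1}\cdots\sigma_j$ sends $x_j$ to $x_n$, and the pure braid $\beta^{-1}\tau\beta$ is conjugation by $x_j$.
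\end{proof}

\begin{lem}\label{lem:inverse}
If $g\in C$, then $\sigma_i(g)=g^{-1}$ for $1\leq i\leq n-1$.
\end{lem}

\begin{proof}
Using $x_1\cdots x_n=1$, represent $g$ by a word $w$ that does not involve $x_{i+1}$. For $u\in F$, let $w(u)\in F$ be the result of substituting $u$ for $x_i$ in $w$. Then $w(x_i)$ represents $g$ and $w(x_{i+1})$ represents $\sigma_i(g)$.

For $j\neq i+1$, the word $w$ is trivial in $G/N_j$, which is free on the letters other than $x_j$ and $x_{i+1}$. So setting $x_j=1$ reduces $w$ to $1$ in $F$. In particular $w(1)=1$. It follows that
$$
w(x_ix_{i+1})^{-1}\,w(x_i)\,w(x_{i+1})\in\calR .
$$
Indeed, setting $x_j=1$ with $j\neq i,i+1$ kills all three factors. Setting $x_i=1$ or $x_{i+1}=1$ turns one of the last two factors into $w(1)=1$ and makes the other cancel the first. Therefore
$$
g\,\sigma_i(g)=w(x_ix_{i+1})\quad\text{in } G .
$$

Finally, the substitution $x_i\mapsto x_ix_{i+1}$ carries the relator of $G/N_{i+1}$ in \eqref{eq:quotient} to $x_1\cdots x_n$, so it defines a homomorphism $G/N_{i+1}\to G$. Since $w$ is trivial in $G/N_{i+1}$, its image $w(x_ix_{i+1})$ is trivial in $G$.
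\end{proof}

\subsection{The Fixed Sets}

\begin{thm}\label{thm:fixed}
We have $G^{K_n}=Z(G)=C$ and $G^{B_n}=\{g\in C\mid g^2=1\}$.
\end{thm}

\begin{proof}
We check the three inclusions in \eqref{eq:circle}. By Lemma~\ref{lem:inner}, an element fixed by $K_n$ commutes with every $x_j$, so it is central. A central element maps to $1$ in every $G/N_j$, because a free group of rank $n-2\geq2$ has trivial center. So it lies in $C$. By Lemma~\ref{lem:inverse}, each $\sigma_i^{\pm1}$ acts on $C$ by inversion. A pure braid induces an even permutation, so it is a product of an even number of the $\sigma_i^{\pm1}$, and it fixes $C$ pointwise.

An element fixed by $B_n$ now lies in $G^{K_n}=C$. By Lemma~\ref{lem:inverse}, an element $g\in C$ is fixed by $B_n$ exactly when $g=g^{-1}$.
\end{proof}

\noindent{\bf Note:} Given Theorem~\ref{thm:center}, which is also an input to \cite{Wu2}, the proof of Theorem~\ref{thm:main} is complete at this point. The next section removes the dependence on that theorem.

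\section{The Group $C$ and $\pi_n(S^3)$}\label{sec:homotopy}

We use two classical results; both are also recalled in \cite{CW}.
\begin{enumerate}
\item[1)] (Milnor \cite{Milnor}) Let $X$ be a simplicial set with a single vertex. Let $F(X)$ be the simplicial group generated in degree $q$ by $X_q$, with the one relation that the base point equals $1$. Then $|F(X)|\simeq\Omega\Sigma|X|$.
\item[2)] (Moore \cite{Moore}) For a simplicial group $\Gamma$ we have $\pi_q(|\Gamma|)\cong\calZ_q/\calB_q$, where $\calZ_q\subseteq\Gamma_q$ is the intersection of the kernels of all faces, and $\calB_q$ is the image under $d_0$ of $\Ker d_1\cap\cdots\cap\Ker d_{q+1}\subseteq\Gamma_{q+1}$.
\end{enumerate}
The coordinates on $F(S^1)$ used below are those of \cite[Lemma 4.1]{Wu1}, up to notation.

\begin{prop}\label{prop:homotopy}
The group $C$ is isomorphic to $\pi_n(S^3)$.
\end{prop}

\begin{proof}
Let $\Gamma=F(S^1)$, where $S^1=\Delta[1]/\partial\Delta[1]$. The $q$-simplices of $\Delta[1]$ are $t_0,\dots,t_{q+1}$, where $t_k$ is the sequence of $k$ zeros followed by $q+1-k$ ones. Thus $d_jt_k=t_k$ for $k\leq j$ and $d_jt_k=t_{k-1}$ for $k>j$. The group $\Gamma_q$ is generated by the $t_k$ subject to $t_0=t_{q+1}=1$. In terms of $z_k=t_k^{-1}t_{k+1}$, this reads
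$$
\Gamma_q=\langle\, z_0,\dots,z_q\mid z_0z_1\cdots z_q\,\rangle,\qquad
d_jz_k=\begin{cases} z_k& k<j,\\ 1& k=j,\\ z_{k-1}& k>j.\end{cases}
$$
So $d_j$ is onto, and its kernel is the normal closure of $z_j$.

The group $\Gamma_n$ is free on $z_1,\dots,z_n$, and we identify it with $F$ by $z_k=x_k$. Then $\Ker d_1\cap\cdots\cap\Ker d_n=\calR$, and $d_0$ is the quotient map that kills $x_1\cdots x_n$. Hence $\Gamma_{n-1}/\calB_{n-1}=G$, with $z_{j-1}$ corresponding to $x_j$. The kernel of $d_{j-1}$ on $\Gamma_{n-1}$ contains $\calB_{n-1}$ and has image $N_j$ in $G$. Intersecting over $1\leq j\leq n$ gives $\calZ_{n-1}/\calB_{n-1}=C$. Therefore
$$
C\cong\pi_{n-1}(\Omega S^2)\cong\pi_n(S^2)\cong\pi_n(S^3),
$$
where the last isomorphism comes from the Hopf fibration.
\end{proof}

Theorem~\ref{thm:fixed} and Proposition~\ref{prop:homotopy} together prove Theorem~\ref{thm:main}.

\end{document}
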